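\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{fact}[equation]{Fact}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem*{introA}{Theorem \ref{thm_anomaly}}
\newtheorem*{introB}{Theorem \ref{thm_chi}}
\newtheorem*{introC}{Theorem \ref{thm_zeros}}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bL}{\mathbf{L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[The lattice index and $\theta$-dependence]{The lattice index and the $\theta$-dependence of Yang-Mills theory}
\author{Claude}
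\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an inequality for the partition functions of four-dimensional $SU(N)$ lattice Yang-Mills theory with a $\theta$-term. It holds at every coupling and in every volume, and for even $N$ it excludes a trivially gapped vacuum at $\theta=\pi$. We give two applications for all $N\ge2$. First, a mass gap at $\theta=0$, in a finite-size form with length scale $L$, forces the topological susceptibility to be at least $1/(32\pi^2L^4)$. The constant depends neither on $N$ nor on the lattice spacing. Second, the same gap forces a phase transition in $\theta$, at which zeros of the partition function approach the real axis. For the Wilson action at strong coupling both conclusions are unconditional.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper studies the distribution of the topological charge under the lattice Yang-Mills measure. The main theorem turns the fractional charge formula for twisted gauge fields into an inequality between ordinary, untwisted partition functions. From it we deduce that a mass gap forces extensive fluctuations of the charge and a phase transition in the vacuum angle.

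We begin with the background. The lattice index theorem of Adams \cite{Adams}, given $K$-theoretic proofs by Yamashita \cite{Yamashita} and Kubota \cite{Kubota}, concerns one smooth connection on a torus. On a fine enough lattice, the spectral asymmetry of the Wilson-Dirac operator equals the index of the continuum Dirac operator. For an $SU(N)$-bundle in dimension four, this is the topological charge $Q=c_2$ up to sign. In gauge theory the field is random, and what matters is the law of $Q$. On the lattice $(\Z/L\Z)^4$ this law is encoded in
\begin{align*}
Z_L(\theta)=\int e^{i\theta Q(U)}\prod_p w(U_p)\,dU ,
\end{align*}
where $w$ is the Boltzmann weight of a plaquette.

There are two well-known predictions about it. The first is that the \emph{topological susceptibility} $\chi=\lim L^{-4}\langle Q^2\rangle_L$ is nonzero in physical units and remains so as $N\to\infty$. This is the premise of the Witten-Veneziano explanation of the mass of the $\eta'$ meson \cite{Witten79,Veneziano}, and it has strong numerical support \cite{Ce}. The second is that the theory cannot keep a unique gapped vacuum as $\theta$ runs from $0$ to $\pi$ \cite{Witten80,tHooft81}. Gaiotto, Kapustin, Komargodski and Seiberg \cite{GKKS} explained this by an anomaly: under the twisted boundary conditions of 't~Hooft \cite{tHooft79} the charge is fractional \cite{vanBaal}, so twisted partition functions change by a phase when $\theta$ increases by $2\pi$.

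Abe, Morikawa, Onoda, Suzuki and Tanizaki \cite{Abe} proved this identity on the lattice for admissible fields. Conclusions about phases are drawn from it by anomaly matching (see also \cite{Watanabe}). That argument assumes that a trivially gapped theory responds to a twist by a pure phase, and it gives no estimates. So we ask: \emph{What does the fractional charge rigorously imply about the untwisted theory? Does a mass gap already force $\chi>0$, uniformly in the lattice spacing?}

To state the answers, we put
\begin{align}\label{eq_Delta}
\Delta_L(\theta):=\log\frac{Z_L(\theta)^{16}}{Z_{2L}(\theta)}\qquad(L\text{ even}).
\end{align}
This is nonnegative for every real $\theta$. The bulk free energy cancels in it: if $\log Z_L=fL^4+\log g+o(1)$, as expected for a gapped theory with $g$ ground states, then $\Delta_L\to15\log g$. We call the theory \emph{trivially gapped at $\theta$, with length $L$}, if $\Delta_L(\theta)<2^{-13}$. This holds when the ground state is simple, the spectral gap is at least $m$, and $mL\ge25+2\log K$, where $K$ bounds the thermal partition function at temperature $2/L$ (Lemma \ref{lem_gap}).

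In the following statements $N\ge2$ and the weight $w$ are arbitrary. The charge $Q$ is any local charge with the symmetries of the continuum one (Definition \ref{def_charge}). We construct such a charge in Proposition \ref{prop_charge}.

\begin{introA}[The anomaly inequality, for cubic tori]
For every even $L$ there exists $\theta\in[0,\pi]$ such that
\begin{align*}
\Delta_L(\theta)\ge4\log(4/3).
\end{align*}
If $N$ is even, this holds at $\theta=\pi$.
\end{introA}

\begin{introB}[The susceptibility bound]
Suppose that the theory is trivially gapped at $\theta=0$, with length $L$. Then for $M=2L,4L,8L,\dots$ we have
\begin{align*}
\frac{\langle Q^2\rangle_M}{M^4}\ge\frac1{32\pi^2L^4}.
\end{align*}
\end{introB}

\begin{introC}[The phase transition]
Under the same assumption there exists $\theta_c\in(0,\pi]$ at which the theory is not trivially gapped with any length $2^kL$. The complex zeros of the functions $Z_{2^kL}$ accumulate at $\theta_c$.
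\end{introC}

The assumption of the last two theorems does not mention $Q$, twists or complex weights. The two inequalities are dimensionless and have absolute constants, so they hold uniformly along any continuum limit and any large $N$ limit. In terms of the gap, the second reads $\chi\ge m^4/(32\pi^2(27+2\log K)^4)$ (Corollary \ref{cor_mass}). To our knowledge, no bound of this kind was known.

Some things are not proved here. The assumption is known for the Wilson action at strong coupling (Corollary \ref{cor_strong}). At weak coupling it is a form of the mass gap conjecture, which we leave open. We also do not determine the order of the transition, or whether $\theta_c=\pi$.

The idea of the proof is to read one partition function in two directions. Reflection positivity gives a positive transfer operator in each direction, even with a $\theta$-term. If $\Delta_L$ is small, the thermal states of these operators are almost pure. Seen from one direction, a twist is a symmetry operator, and its expectation in an almost pure state has modulus close to one. Seen from another direction, the same twist is a magnetic flux, and it follows that the state with magnetic flux is almost pure too. Its electric flux is then a locally constant function of $\theta$ with values in $\Z/N\Z$. This contradicts the Witten effect \cite{WittenDyon}.

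Reflection positivity was combined with twists by Tomboulis and Yaffe \cite{TY}; for its use with the topological charge see \cite{Seiler}. The use of purities in several directions, and their improvement under doubling, come from the proof of the spin-one Haldane gap in \cite{OpenAI}. Grover \cite{Grover} extends that method to higher dimensions. Proposition \ref{prop_doubling} below is a version of it.

The paper is arranged as follows. Section \ref{sec_prelim} constructs the charge and collects what we need about transfer operators. Section \ref{sec_main} proves the anomaly inequality. Sections \ref{sec_chi} and \ref{sec_zeros} contain the two applications.

\subsection{Conventions and notations}
\begin{itemize}
\item We write $G=SU(N)$ with $N\ge2$, and $\zeta=e^{2\pi i/N}$. The center of $G$ is $\Z_N=\langle\zeta\rangle$, and $\bar G=G/\Z_N$.
\item A \emph{shape} is a quadruple $\bL=(L_1,\dots,L_4)$ of positive even integers. The torus $X_\bL=\prod_\mu\R/L_\mu\Z$ carries its unit cubical cell structure. The subscript $L$ stands for $(L,L,L,L)$.
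\item A gauge field $U$ assigns $U_e\in G$ to each oriented edge, with $U_{\bar e}=U_e^{-1}$. Its holonomy around a plaquette $p$ is $U_p$, and $dU$ is the product of normalized Haar measures.
\item We fix a bounded Borel class function $w\colon G\to[0,\infty)$ that is positive near the identity and satisfies $w(g^{-1})=w(g)$. The Wilson action is $w(g)=\exp(\beta\operatorname{Re}\tr g)$. Weights supported near the identity, which impose admissibility, are also allowed.
\end{itemize}

\section{Preliminaries}\label{sec_prelim}

\subsection{Lattice topological charges}
A \emph{twist} is a cellular $2$-cocycle $z$ with values in $\Z_N$. Gauge transformations act on pairs $(U,z)$ through $U$. A $\Z_N$-valued $1$-cochain $\lambda$ acts by the \emph{center transformation}
\begin{align*}
(U,z)\longmapsto(\lambda U,\ z\,(d\lambda)^{-1}),
\end{align*}
which preserves every $z_pU_p$.

For $a,b\in\Z/N\Z$ we define a twist $z^{a,b}$ on $X_\bL$. It equals $\zeta^a$ on the $(1,2)$-plaquettes whose lower corner has $x_1=x_2=0$. It equals $\zeta^b$ on the $(3,4)$-plaquettes whose lower corner has $x_3=x_4=0$. On the other plaquettes it equals $1$.

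\begin{defn}\label{def_charge}
A \emph{lattice topological charge} assigns to each unit cube $c$ of $\Z^4$ a bounded real Borel function $q_c(U,z)$ of the field and the twist on $c$, subject to the following conditions.
\begin{enumerate}
\item[(Q1)] $q_c$ is invariant under gauge and center transformations.
\item[(Q2)] If $r$ is the reflection in a hyperplane $\{x_\mu=n\}$ with $n\in\Z$, then $q_{rc}(r_*U,r_*z)=-q_c(U,z)$.
\item[(Q3)] On every $X_\bL$, the sum $Q=\sum_cq_c$ satisfies $Q(U,z^{a,b})\in ab/N+\Z$ for almost every $U$.
\end{enumerate}
\end{defn}

By (Q2) the family $\{q_c\}$ is uniformly bounded and invariant under $2\Z^4$, so (Q3) makes sense.

The next construction follows the geometric charges of L\"uscher \cite{Luscher} and Phillips-Stone \cite{PS}, and the twisted charge of \cite{Abe}. We include it because we need (Q2), and because we do not assume admissibility.

\begin{prop}\label{prop_charge}
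A lattice topological charge exists for every $N\ge2$.
\end{prop}

\begin{proof}
A \emph{filling} of $U$ over a connected cubical complex is a principal $\bar G$-bundle with connection, smooth on each closed cell and trivialized at the vertices, whose parallel transport along each edge $e$ is the image of $U_e$. An isomorphism of fillings is unique if it exists. Hence fillings of cells glue whenever they are isomorphic over common faces. Gauge transformations act on fillings by changing the trivializations, and we let center transformations act trivially. On each proper face of $c_0=[0,1]^4$ we assign a filling to almost every $(U,z)$, equivariantly, by induction on the dimension.

An edge has only one filling. On a plaquette $p$, fix a corner and an orientation. Outside the cut locus of the identity, which is closed and null, $z_pU_p$ has a unique shortest logarithm $Y\in\mathfrak{su}(N)$. We take the connection $d\pm xY\,dy$ on the unit square, with the sign for which the boundary holonomy is $\exp Y$. We use the standard trivialization at the chosen corner. The other three are then determined by $U$.

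Let $\sigma$ be a three-dimensional face. Every twist on $\sigma$ is a coboundary, so each orbit contains a field with $z=1$ and with $U_e=1$ on a fixed maximal tree. These fields form $G^5$, and two of them lie in the same orbit exactly when they are conjugate. Let $\Omega\subset G^5$ be the set of irreducible tuples whose six plaquettes avoid the cut locus. It is open and conull, and $\bar G$ acts freely on it by Schur's lemma. A transformation fixing a point of $\Omega$ is therefore central at every vertex, and acts trivially on fillings. So it suffices to choose one extension from $\partial\sigma$ to $\sigma$ for each orbit.

Since $z=1$, the filling over $\partial\sigma$ comes from a $G$-bundle, and so its bundle is trivial. In a trivialization the connection is a compatible family of $1$-forms on the faces. It extends to $\sigma$ by linear interpolation between opposite faces, one direction at a time. Near any point of the manifold $\Omega/\bar G$ these choices can be made smoothly in the parameters. A countable Borel partition of $\Omega/\bar G$ gives a global measurable choice.

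We now have a filling over $\partial c_0$. Since $\pi_2(\bar G)=0$, it extends to $c_0$. Two extensions glue to a bundle over $S^4$, which lifts to $G$. Hence
\begin{align}\label{eq_CW}
\frac1{8\pi^2}\int_{c_0}\tr F\wedge F
\end{align}
is independent of the extension modulo $\Z$. Let $q_{c_0}$ be its representative in $[-1/2,1/2)$, and put $q_{c_0}=0$ on the exceptional null set. This function satisfies (Q1).

The group generated by the reflections in (Q2) acts simply transitively on the unit cubes, so (Q2) defines all the other $q_c$. The folding map $\R^4\to c_0$ of this group sends each cell isomorphically onto a face of $c_0$. We use it to carry our rule to every cell of $X_\bL$. Adjacent cubes then use the same filling on their common face. For almost every $U$ we obtain a $\bar G$-bundle $P$ on $X_\bL$ with a cellwise smooth connection, and $Q\equiv\frac1{8\pi^2}\int\tr F\wedge F$ modulo $\Z$.

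The elements $U_e\in G$ lift $P$ to a $G$-bundle over the $1$-skeleton, and the obstruction cocycle of this lift is $z^{\pm1}$. For $z=z^{a,b}$, it follows that $P$ is the projectivization of a rank $N$ vector bundle $V$ with $c_1(V)=\pm(a\,\omega_{12}+b\,\omega_{34})$. Here $\omega_{\mu\nu}$ are the standard generators of $H^2(X_\bL;\Z)$, and $a,b$ are lifted to integers. Chern-Weil theory applies to cellwise smooth connections \cite{Dupont}, and gives
\begin{align*}
\frac1{8\pi^2}\int\tr F\wedge F=\int\Big(c_2(V)-\frac{N-1}{2N}c_1(V)^2\Big)\equiv\frac{ab}N\pmod\Z .
\end{align*}
This proves (Q3).
\end{proof}

\begin{rem}
When all plaquettes are close to the identity, the links of a cube are close to the identity in a tree gauge, and the extensions above can be chosen with small curvature. Then $q_{c_0}$ equals \eqref{eq_CW} exactly, and $Q$ is the usual geometric charge. On fine lattice approximations of a smooth connection it is $c_2$, hence the Wilson-Dirac index up to sign \cite{Adams,Yamashita,Kubota}. The proofs below use only (Q1)--(Q3).
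\end{rem}

From now on we fix a lattice topological charge, and set
\begin{align*}
Z^{a,b}_\bL(\theta):=\int e^{i\theta Q(U,z^{a,b})}\prod_pw(z_p^{a,b}U_p)\,dU,\qquad Z_\bL:=Z^{0,0}_\bL .
\end{align*}
These are entire functions of $\theta$, and $Z_\bL(0)>0$. We write $\langle\,\cdot\,\rangle_\bL$ for the expectation in the untwisted probability measure at $\theta=0$. For real $\theta$, the definition and (Q3) give
\begin{align}\label{eq_sym}
Z^{a,b}_\bL(0)\ge0,\qquad Z^{a,b}_\bL(-\theta)=\overline{Z^{a,b}_\bL(\theta)},\qquad Z^{a,b}_\bL(\theta+2\pi)=\zeta^{ab}Z^{a,b}_\bL(\theta).
\end{align}

\subsection{A review of transfer operators}
We use reflection positivity \cite{OS} in the following form. It involves only reflections in hyperplanes through lattice sites, so $w$ need not be of positive type.

\begin{lem}\label{lem_transfer}
Fix $\theta\in\R$, a direction $\mu$ and the sides $L_\nu$ for $\nu\ne\mu$. Put $(s,t)=(a,b)$ if $\mu\in\{1,2\}$, and $(s,t)=(b,a)$ if $\mu\in\{3,4\}$. For each $t$ there are a positive semidefinite trace class operator $T_t$ and a unitary $C$ commuting with it, with $C^N=1$, such that
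\begin{align*}
Z^{a,b}_\bL(\theta)=\Tr\big(C^s\,T_t^{L_\mu/2}\big)
\end{align*}
for all $s$ and all even $L_\mu$.
\end{lem}

\begin{proof}
The four directions are treated alike, so let $\mu=4$. The Hilbert space is the $L^2$-space of gauge fields on a slice $\{x_4=\mathrm{const}\}$. Consider the layer $0\le x_4\le1$ with twist $z^{a,0}$ and with boundary fields $V,V'$. Define
\begin{align*}
S(V,V'):=\int\exp\Big(i\theta\sum_cq_c\Big)\prod_{p\text{ in a slice}}w(z_pU_p)^{1/2}\prod_{\text{other }p}w(z_pU_p),
\end{align*}
where $c$ and $p$ run over the layer, and the integral is over its edges in direction $4$. This kernel is bounded, so $S$ is a Hilbert-Schmidt operator.

The reflection in $\{x_4=1\}$ preserves $z^{a,0}$, the weights and the Haar measure. By (Q2) it reverses the sign of the charge. Hence the next layer contributes $S^*$, and the layers alternate between $S$ and $S^*$. With $T_a:=SS^*$ we get $Z^{a,0}_\bL(\theta)=\Tr T_a^{L_4/2}$.

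Let $\lambda$ be the $1$-cocycle on the slice that equals $\zeta^{\pm1}$ on the edges from $x_3=0$ to $x_3=1$, and equals $1$ elsewhere. Put $(C\psi)(V):=\psi(\lambda V)$. Placed on both boundary slices, $\lambda$ is a cocycle on the layer. So (Q1) gives $S(\lambda V,\lambda V')=S(V,V')$, and $C$ commutes with $S$ and $S^*$. Placed on the bottom slice only, $\lambda$ has coboundary $z^{0,1}$ on the layer, for the appropriate sign. By (Q1) again, the first layer with twist $z^{a,b}$ has kernel $S(\lambda^bV,V')$, which is the kernel of $C^bS$. The other layers do not depend on $b$.
\end{proof}

In particular $Z_\bL(\theta)\ge0$ for real $\theta$. If it vanishes, then $T_0=0$, and it vanishes for every value of $L_\mu$. Changing one side at a time, we see that it then vanishes for all shapes. In that degenerate case we set \eqref{eq_Delta}, and the similar logarithms below, equal to $+\infty$. With this convention the inequality $\Delta_L(\theta)<\epsilon$ is equivalent to $Z_L(\theta)^{16}<e^\epsilon Z_{2L}(\theta)$, so it is an open condition on $\theta\in\R$.

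\subsection{Purity and the mass gap}
In this subsection we fix a real $\theta$ with $Z_\bL(\theta)>0$ and omit it from the notation. Let $2_\mu\bL$ be the shape obtained by doubling $L_\mu$. Let $p_0\ge p_1\ge\cdots$ be the eigenvalues of the density matrix $T_0^{L_\mu/2}/Z_\bL$ in direction $\mu$. We define
\begin{align*}
\delta_\mu(\bL):=\log\frac{Z_\bL^2}{Z_{2_\mu\bL}}=-\log\sum_np_n^2\ \ge0 .
\end{align*}
Since $p_0^2\le\sum_np_n^2\le p_0$, we have
\begin{align}\label{eq_purity}
p_0\ge e^{-\delta_\mu(\bL)},\qquad\delta_\mu(\bL)\le-2\log p_0\le2\sum_{n\ge1}\frac{p_n}{p_0}.
\end{align}
Doubling the four sides in turn gives
\begin{align}\label{eq_path}
\begin{split}
\Delta_L={}&8\delta_1(L,L,L,L)+4\delta_2(2L,L,L,L)\\
&+2\delta_3(2L,2L,L,L)+\delta_4(2L,2L,2L,L).
\end{split}
\end{align}
Thus $\Delta_L\ge0$.

Write the nonzero eigenvalues of $T_0$, with multiplicity, as $\|T_0\|e^{-2E_n}$, where $0=E_0\le E_1\le\cdots$. The $E_n$ are the excitation energies on the spatial torus, including those of states with electric flux.

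\begin{lem}\label{lem_gap}
Suppose that the four transfer operators occurring in \eqref{eq_path} satisfy
\begin{align}\label{eq_gap}
E_n\ge m\quad(n\ge1),\qquad\sum_{n\ge0}e^{-LE_n/2}\le K .
\end{align}
Then $\Delta_L\le30Ke^{-mL/2}$. In particular $\Delta_L<2^{-13}$ if $mL\ge25+2\log K$.
\end{lem}

\begin{proof}
By \eqref{eq_purity}, each $\delta_\mu$ in \eqref{eq_path} is at most $2\sum_{n\ge1}e^{-LE_n}\le2Ke^{-mL/2}$. The last claim follows from $30e^{-25/2}<2^{-13}$.
\end{proof}

Smallness of $\Delta_L$ propagates to larger tori. This is the purity argument of \cite{OpenAI,Grover}, which we prove in the form we need.

\begin{prop}\label{prop_doubling}
If $\Delta_L\le2^{-9}$, then $\Delta_{2L}\le2^{12}\Delta_L^2$. Consequently, if $\Delta_L<2^{-13}$, then
\begin{align*}
\Delta_{2^kL}<2^{-12-2^k}\qquad(k\ge0).
\end{align*}
\end{prop}

\begin{proof}
Suppose first that $\delta:=\delta_\mu(\bL)\le1$. By \eqref{eq_purity} we have $\sum_{n\ge1}p_n/p_0\le e^\delta-1\le2\delta$. Doubling $L_\mu$ squares each ratio $p_n/p_0$. So \eqref{eq_purity} gives
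\begin{align}\label{eq_square}
\delta_\mu(2_\mu\bL)\le8\,\delta_\mu(\bL)^2 .
\end{align}

Identify $k\in\Z_{\ge0}^4$ with the shape $(2^{k_1}L,\dots,2^{k_4}L)$. Put $|k|=\sum_\mu k_\mu$ and $g(k):=2^{-|k|}\log Z_k$. Then
\begin{align*}
g(k)-g(k+e_\mu)=2^{-|k|-1}\delta_\mu(k),
\end{align*}
so $g$ is nonincreasing in each variable. For $0\le j\le4$, let $k^j$ have its first $j$ entries equal to $2$ and the others equal to $1$. Put $A_j:=g(0)-g(k^j)$, so that $A_0=\Delta_L/16\le2^{-13}$.

Let $1\le j\le4$ and assume $A_{j-1}\le2A_0$. We have $|k^{j-1}|=j+3$, and monotonicity gives
\begin{align*}
\delta_j(k^{j-1}-e_j)=2^{j+3}\big(g(k^{j-1}-e_j)-g(k^{j-1})\big)\le2^{j+4}A_0\le1 .
\end{align*}
By \eqref{eq_square},
\begin{align*}
A_j-A_{j-1}=2^{-j-4}\delta_j(k^{j-1})\le2^{j+7}A_0^2 .
\end{align*}
The sum of these bounds over $j$ is at most $2^{12}A_0^2\le A_0$, so the assumption holds at every step. Finally,
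\begin{align*}
\Delta_{2L}=2^8(A_4-A_0)\le2^{20}A_0^2=2^{12}\Delta_L^2 .
\end{align*}
The second claim follows by iteration.
\end{proof}

\section{The anomaly inequality}\label{sec_main}
We now state the main theorem for general shapes. Given $\bL$, put
\begin{align*}
\bL':=(L_1,L_2,L_3,2L_4),\qquad\bL'':=(L_1,2L_2,L_3,2L_4),
\end{align*}
and
\begin{align*}
D_\bL(\theta):=\log\frac{Z_\bL(\theta)^4}{Z_{\bL''}(\theta)}=2\delta_4(\bL)+\delta_2(\bL').
\end{align*}

\begin{thm}[The anomaly inequality]\label{thm_anomaly}
For every shape $\bL$ there exists $\theta\in[0,\pi]$ such that
\begin{align*}
D_\bL(\theta)\ge\log(4/3).
\end{align*}
If $N$ is even, this holds at $\theta=\pi$. For a cubic shape, $\Delta_L(\theta)\ge4\log(4/3)$ at the same $\theta$.
\end{thm}

The sides $L_1$ and $L_3$ are not doubled. Taking $L_1$ as the inverse temperature, we see that the theorem applies at every temperature.

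\subsection{The state with magnetic flux}
Let $T_1$ and $C$ be the operators of Lemma \ref{lem_transfer} in direction $4$, with $a=1$. For $e\in\Z/N\Z$, let $P_e$ be the projection onto the $\zeta^e$-eigenspace of $C$. The weight of electric flux $e$ is
\begin{align}\label{eq_W}
W_e(\theta):=\Tr\big(P_eT_1^{L_4/2}\big)=\frac1N\sum_{b\in\Z/N\Z}\zeta^{-eb}Z^{1,b}_\bL(\theta).
\end{align}
The first expression shows that $W_e\ge0$ and $\sum_eW_e=Z^{1,0}_\bL$. The second shows that $W_e$ is continuous.

The next proposition transfers purity from the untwisted theory to the twisted one.

\begin{prop}\label{prop_dominant}
If $\theta\in\R$ and $D_\bL(\theta)<\log(4/3)$, then there is a unique $e\in\Z/N\Z$ such that
\begin{align}\label{eq_dominant}
W_e(\theta)>\frac12\sum_{e'}W_{e'}(\theta).
\end{align}
\end{prop}

\begin{proof}
Lemma \ref{lem_transfer} in direction $4$ shows that $Z^{1,0}_\bL$ and $Z^{1,0}_{\bL'}$ are nonnegative. Now apply the lemma in direction $2$, and diagonalize $C$ and $T_0$ together. For either shape, the ratio $Z^{1,0}/Z$ has the form $\sum_n\xi_np_n$. Here $|\xi_n|=1$, and the $p_n$ are the eigenvalues of the untwisted density matrix in direction $2$. The modulus of this sum lies between $2p_0-1$ and $1$. By \eqref{eq_purity},
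\begin{align*}
Z^{1,0}_\bL\le Z_\bL,\qquad Z^{1,0}_{\bL'}\ge\big(2e^{-\delta_2(\bL')}-1\big)Z_{\bL'}>0 .
\end{align*}

Return to direction $4$. The second inequality shows that $T_1\neq0$. So $\rho:=T_1^{L_4/2}/Z^{1,0}_\bL$ is a density matrix, and
\begin{align*}
\Tr\rho^2=\frac{Z^{1,0}_{\bL'}}{(Z^{1,0}_\bL)^2}\ge\big(2e^{-\delta_2(\bL')}-1\big)e^{-\delta_4(\bL)}\ge2e^{-D_\bL(\theta)}-1>\frac12 .
\end{align*}
Hence $\rho$ has an eigenvalue greater than $1/2$. This eigenvalue is simple, so its eigenvector lies in the range of some $P_e$. That gives \eqref{eq_dominant}. Uniqueness follows from the nonnegativity of the weights.
\end{proof}

\subsection{The proof of Theorem \ref{thm_anomaly}}
The fractional charge enters through the following lattice form of the Witten effect.

\begin{lem}\label{lem_witten}
For every $e\in\Z/N\Z$ we have $W_e(0)\le W_0(0)$ and $W_e(\pi)=W_{1-e}(\pi)$.
\end{lem}

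\begin{proof}
Insert the three relations \eqref{eq_sym} into \eqref{eq_W}, and use that $W_e$ is real. They give, in order,
\begin{align*}
W_e(0)\le W_0(0),\qquad W_e(-\theta)=W_{-e}(\theta),\qquad W_e(\theta+2\pi)=W_{e-1}(\theta).
\end{align*}
Hence $W_e(\pi)=W_{e-1}(-\pi)=W_{1-e}(\pi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_anomaly}]
If $N$ is even, then $e\ne1-e$ for all $e\in\Z/N\Z$. By Lemma \ref{lem_witten}, no $e$ satisfies \eqref{eq_dominant} at $\theta=\pi$. Proposition \ref{prop_dominant} then gives $D_\bL(\pi)\ge\log(4/3)$.

For general $N$, suppose that $D_\bL<\log(4/3)$ on all of $[0,\pi]$. For each $e$, the set of $\theta$ satisfying \eqref{eq_dominant} is open. By Proposition \ref{prop_dominant} these sets partition $[0,\pi]$, so one of them is the whole interval. The first part of Lemma \ref{lem_witten} shows that it is the set for $e=0$. This contradicts $W_0(\pi)=W_1(\pi)$.

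Finally let $\bL$ be cubic. Since $\delta_1,\delta_3\ge0$, we have $Z_{2L}\le Z_{\bL''}^4$. Hence $\Delta_L\ge4D_\bL$.
\end{proof}

Together with Lemma \ref{lem_gap}, the theorem gives a spectral bound of Lieb-Schultz-Mattis type at every coupling.

\begin{cor}
Let $N$ be even and $\theta=\pi$, and suppose $Z_L(\pi)\neq0$. If \eqref{eq_gap} holds, then $m<2L^{-1}\log(30K)$.
\end{cor}

\begin{proof}
We have $30Ke^{-mL/2}\ge\Delta_L(\pi)\ge4\log(4/3)>1$.
\end{proof}

\section{An application: the topological susceptibility}\label{sec_chi}
In this section and the next we assume $\Delta_L(0)<2^{-13}$, and we write $M_k:=2^kL$. Since $Z_{M_k}(\theta)$ is nonnegative for real $\theta$, the characteristic function of the charge satisfies
\begin{align*}
\varphi_k(\theta):=\frac{Z_{M_k}(\theta)}{Z_{M_k}(0)}=\langle\cos\theta Q\rangle_{M_k}\in[0,1].
\end{align*}
Put $\epsilon_k:=2^{-12-2^k}$. By Proposition \ref{prop_doubling} we have $\Delta_{M_k}(0)\le\epsilon_k$, and therefore
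\begin{align}\label{eq_rec}
\varphi_{k+1}(\theta)\le e^{\epsilon_k-\Delta_{M_k}(\theta)}\varphi_k(\theta)^{16}\le e^{\epsilon_k}\varphi_k(\theta)^{16}.
\end{align}
So the sequence $-M_k^{-4}\log\varphi_k(\theta)$ is nondecreasing up to summable errors. Its limit $\mathcal E(\theta)\in[0,\infty]$ is the infinite-volume vacuum energy density, normalized by $\mathcal E(0)=0$. Summing the errors gives
\begin{align}\label{eq_E}
\mathcal E(\theta)\ge M_k^{-4}\big(-\log\varphi_k(\theta)-\epsilon_k\big)\qquad(k\ge0).
\end{align}

\begin{thm}[The susceptibility bound]\label{thm_chi}
Suppose that $\Delta_L(0)<2^{-13}$. Then for all $k\ge1$,
\begin{align}\label{eq_chi}
\frac{\langle Q^2\rangle_{M_k}}{M_k^4}\ge\frac1{32\pi^2L^4}.
\end{align}
Moreover,
\begin{align*}
\limsup_{\theta\to0}\frac{\mathcal E(\theta)}{\theta^2}\ge\frac1{128\pi^2L^4},\qquad\mathcal E(\theta_*)\ge\frac1{16L^4}
\end{align*}
for some $\theta_*\in(0,\pi]$. If $N$ is even, we can take $\theta_*=\pi$.
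\end{thm}

The anomaly inequality makes the charge fluctuate on the torus of side $2L$. We pass to larger tori by \eqref{eq_rec}. At the same time we shrink $\theta$, so that $\varphi_k$ keeps detecting the variance.

\begin{proof}
By Theorem \ref{thm_anomaly}, choose $\theta_*\in[0,\pi]$ with $\Delta_L(\theta_*)\ge4\log(4/3)$. Our assumption implies $\theta_*\ne0$. The first inequality in \eqref{eq_rec} gives
\begin{align}\label{eq_start}
\varphi_1(\theta_*)\le e^{\epsilon_0}(3/4)^4<1/2 .
\end{align}
Since $1-\cos8x\le64(1-\cos x)$ for real $x$, we also have
\begin{align}\label{eq_eighth}
1-\varphi_k(\theta/8)\ge\frac{1-\varphi_k(\theta)}{64}.
\end{align}

Put $\theta_k:=8^{-k}\theta_*$. We claim that
\begin{align}\label{eq_claim}
1-\varphi_k(\theta_k)\ge x_k:=2^{-6}4^{-k}(1+2^{1-k})\qquad(k\ge1).
\end{align}
For $k=1$ we have $x_1=2^{-7}$, and the claim follows from \eqref{eq_start} and \eqref{eq_eighth}. Assume it for $k$. By \eqref{eq_rec} we have $\varphi_{k+1}(\theta_k)\le e^{-s}$, where $s:=16x_k-\epsilon_k\ge0$. Using $1-e^{-s}\ge s-s^2/2$, we get
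\begin{align*}
1-\varphi_{k+1}(\theta_k)\ge16x_k-\epsilon_k-128x_k^2 .
\end{align*}
Now
\begin{align*}
16x_k-64x_{k+1}=2^{-2}8^{-k},\qquad\epsilon_k\le2^{-3}8^{-k},\qquad128x_k^2\le2^{-3}16^{-k}.
\end{align*}
Hence $1-\varphi_{k+1}(\theta_k)\ge64x_{k+1}$, and \eqref{eq_eighth} gives \eqref{eq_claim} for $k+1$.

From $1-\cos x\le x^2/2$ and \eqref{eq_claim} we obtain
\begin{align*}
\langle Q^2\rangle_{M_k}\ge\frac{2\big(1-\varphi_k(\theta_k)\big)}{\theta_k^2}\ge\frac{2^{-5}4^{-k}64^k}{\pi^2}=\frac{16^k}{32\pi^2}.
\end{align*}
This is \eqref{eq_chi}.

Next, $-\log\varphi_k\ge1-\varphi_k$ and $\epsilon_k\le2^{-7}4^{-k}$. So \eqref{eq_E} and \eqref{eq_claim} give
\begin{align*}
\mathcal E(\theta_k)\ge2^{-7}64^{-k}L^{-4}\ge\frac{\theta_k^2}{128\pi^2L^4}.
\end{align*}
Finally, \eqref{eq_E} with $k=1$ and \eqref{eq_start} give
\begin{align*}
16L^4\mathcal E(\theta_*)\ge4\log(4/3)-\epsilon_0-\epsilon_1>1 .
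\end{align*}
This completes the proof.
\end{proof}

\begin{cor}\label{cor_mass}
Let $0<m\le1$ and $K\ge1$. Let $L$ be the least even integer with $mL\ge25+2\log K$, and suppose that \eqref{eq_gap} holds at $\theta=0$. Then
\begin{align*}
\liminf_{k\to\infty}\frac{\langle Q^2\rangle_{M_k}}{M_k^4}\ge\frac{m^4}{32\pi^2(27+2\log K)^4}.
\end{align*}
\end{cor}

\begin{proof}
Lemma \ref{lem_gap} gives $\Delta_L(0)<2^{-13}$. By minimality, $mL\le27+2\log K$. Now apply \eqref{eq_chi}.
\end{proof}

\section{An application: the phase transition in $\theta$}\label{sec_zeros}
We keep the notation $M_k=2^kL$. We show that the trivially gapped phase containing $\theta=0$ ends at a phase transition in the sense of Yang and Lee \cite{YL}.

\begin{thm}[The phase transition]\label{thm_zeros}
Suppose that $\Delta_L(0)<2^{-13}$. Then there exists $\theta_c\in(0,\pi]$ with the following properties.
\begin{enumerate}
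\item On each compact subset of $[0,\theta_c)$, the functions $\Delta_{M_k}$ tend to zero uniformly and exponentially fast in $M_k$.
\item $\Delta_{M_k}(\theta_c)\ge2^{-13}$ for all $k\ge0$.
\item Each neighborhood of $\theta_c$ in $\C$ contains a zero of $Z_{M_k}Z_{M_{k+1}}$ for all sufficiently large $k$.
\end{enumerate}
\end{thm}

\begin{proof}
Put
\begin{align*}
J_k:=\{\theta\in[0,\pi]\mid\Delta_{M_k}(\theta)\ge2^{-13}\}.
\end{align*}
These sets are compact. They are nonempty by Theorem \ref{thm_anomaly}, and $J_{k+1}\subset J_k$ by Proposition \ref{prop_doubling}. Let $\theta_c$ be the least element of their intersection. Then (2) holds, and $\theta_c>0$ because $0\notin J_0$.

A compact set $I\subset[0,\theta_c)$ is disjoint from some $J_j$. By Proposition \ref{prop_doubling},
\begin{align}\label{eq_small}
0\le\Delta_{M_k}(\theta)\le2^{-M_k/M_j}\qquad(\theta\in I,\ k\ge j).
\end{align}
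This proves (1).

For (3), let $B$ be the open disc of radius $r<\theta_c$ centered at $\theta_c$. Let $B'$ be the concentric disc of radius $r/2$. Take $I=[\theta_c-r/3,\theta_c-r/4]$, choose $j$ as above, and fix $\theta_0\in I$. The constants below do not depend on $k$.

Suppose that $Z_{M_k}$ and $Z_{M_{k+1}}$ have no zeros in $B$, for some $k\ge j$. Both are then positive on $B\cap\R$. For $M\in\{M_k,M_{k+1}\}$, let $f_M:=M^{-4}\log Z_M$ be the holomorphic branch on $B$ that is real on $B\cap\R$. Since $w$ and the $q_c$ are bounded, $\operatorname{Re}f_M$ is bounded above on $B$ by a constant. For $l\geq j$ we have
\begin{align*}
\log Z_{M_{l+1}}(\theta_0)=16\log Z_{M_l}(\theta_0)-\Delta_{M_l}(\theta_0),
\end{align*}
so \eqref{eq_small} shows that $|f_M(\theta_0)|$ is bounded by a constant. Move $\theta_0$ to the center by an automorphism of $B$ and apply the Borel-Carath\'eodory inequality. It follows that $|f_M|$ is bounded by a constant on the closure of $B'$.

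The holomorphic function $h:=M_{k+1}^4(f_{M_k}-f_{M_{k+1}})$ agrees with $\Delta_{M_k}$ on $B\cap\R$. It satisfies $|h|\le AM_k^4$ on $B'$ for a constant $A\geq1$, and it satisfies \eqref{eq_small} on $I$. Let $\omega>0$ be the harmonic measure of $I$ in $B'\setminus I$, seen from $\theta_c$. The two-constants theorem gives
\begin{align*}
\Delta_{M_k}(\theta_c)=|h(\theta_c)|\le2^{-\omega M_k/M_j}\,(AM_k^4)^{1-\omega}.
\end{align*}
For large $k$ this contradicts (2).
\end{proof}

At strong coupling the assumption follows from a standard consequence of the convergent cluster expansion. The finite-size correction comes only from clusters whose size is at least a constant times the side of the torus.

\begin{fact}[{\cite{OS,KP}}]\label{fact_cluster}
For each $N$ there exists $\beta_0>0$ with the following property. For the Wilson action with $0\le\beta<\beta_0$, there are $f\in\R$ and $c>0$ such that $\log Z_L(0)=fL^4+O(e^{-cL})$ as $L\to\infty$.
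\end{fact}

\begin{cor}\label{cor_strong}
Let $N\ge2$. Take the Wilson action with $0\le\beta<\beta_0$, and any lattice topological charge. Then the conclusions of Theorems \ref{thm_chi} and \ref{thm_zeros} hold for every sufficiently large even $L$. In particular, the theory has a phase transition at some $\theta_c\in(0,\pi]$.
\end{cor}

\begin{proof}
By Fact \ref{fact_cluster}, $\Delta_L(0)\to0$ as $L\to\infty$.
\end{proof}

\end{document}
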